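\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\HN}{H_{N,Z,\A}}

\title{\bf A short proof of the ionization bounds\\
for atoms in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seiringer's bounds on the number $N_c$ of spin
$\frac12$ particles that a nucleus of charge $Z$ can bind in a magnetic
field. In Lieb's argument we estimate the kinetic term pointwise, using the
first order Dirac operator. For a homogeneous field of strength $B$ we need
none of the known estimates of the strong field ground state energy. The
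proof also gives explicit constants and saves one logarithm: for fermions,
$N_c<2Z+1+16Z\,(1+\ln(1+B/Z^3))$.
\end{abstract}

\section{Introduction and main result}

Consider $N$ identical particles of spin $\frac12$, a nucleus of charge
$Z>0$, and a magnetic field $\B=\operatorname{curl}\A$ with
$\A\in L^2_{\rm loc}(\R^3;\R^3)$. With $\sig$ the vector of Pauli matrices,
put $D_\A=\sig\cdot(-i\nabla+\A)$ and $H_\A=D_\A^2$. The Hamiltonian is
\begin{equation}\label{ham}
\HN=\sum_{i=1}^N\Bigl(H_\A^{(i)}-\frac Z{|\x_i|}\Bigr)
+\sum_{i<j}\frac1{|\x_i-\x_j|}
\end{equation}
on the antisymmetric (fermions) or symmetric (bosons) part of
$\bigotimes^N L^2(\R^3;\C^2)$. Let $E(N,Z,\B)$ be the bottom of its
spectrum. As in \cite{S}, we assume that these energies are finite and that
they do not increase with $N$. We understand (\ref{ham}) as a quadratic
form. By finiteness of the energies, its domain is that of the positive
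terms, which is preserved by multiplication with bounded Lipschitz
functions. We write $N_c$ for the largest $N$ for which $E(N,Z,\B)$ is an
eigenvalue.

Lieb \cite{L}, developing an idea of Benguria, proved $N_c<2Z+1$ without
the spin-field coupling by multiplying the eigenvalue equation by $|\x_1|$.
Brummelhuis and Ruskai \cite{BR} adapted this to one-dimensional models of
atoms in strong fields. Seiringer \cite{S} treated the full Hamiltonian
(\ref{ham}), and his main result is the following.

\begin{thm}[General fields]\label{thm1}
For every $k>1$, the inequality
\begin{equation}\label{main}
N<2Z+1+\frac12\,\frac{E(N,Z,\B)-E(N,kZ,\B)}{NZ(k-1)}
\end{equation}
holds whenever $E(N,Z,\B)$ is an eigenvalue, in particular for $N=N_c$.
\end{thm}

The proof in \cite{S} conjugates $H_\A$ with the square root of the weight
$|\x_1|$ and removes a remaining term by a reality argument. It assumes at
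first that the ground state has a finite first moment, and then lifts this
assumption by regularizing the weight. We keep Lieb's strategy and
Seiringer's comparison of the charges $Z$ and $kZ$, but replace those steps
by the Leibniz rule and the numerical inequality $uv-rv^2\le u^2/4r$,
applied with a bounded weight.

The larger saving comes in the application to homogeneous fields, where we
prove the following.

\begin{thm}[Fermions in a homogeneous field]\label{fermi}
Let $\B=(0,0,B)$ with $B\ge0$, and let $Z>0$. For fermions,
\begin{equation}\label{ferm}
N_c<2Z+1+\min\Bigl\{6Z^{1/3}+2Z(B/Z^3)^{2/5},\;
16Z\bigl(1+\ln(1+B/Z^3)\bigr)\Bigr\}.
\end{equation}
\end{thm}

\begin{thm}[Bosons in a homogeneous field]\label{bose}
Let $\B=(0,0,B)$ with $B\ge0$, and let $Z>0$. For bosons,
\begin{equation}\label{bos}
N_c<2Z+1+\frac Z2\min\Bigl\{1+B/Z^2,\;
32\bigl(1+\ln(1+B/Z^2)\bigr)\Bigr\}.
\end{equation}
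\end{thm}

Since $1+\ln(1+\beta)\le3(1+|\ln\beta|^2)$, the bound (\ref{ferm}) implies
\[
N_c<2Z+1+6Z^{1/3}
+48Z\min\bigl\{(B/Z^3)^{2/5},\,1+|\ln(B/Z^3)|^2\bigr\},
\]
which is Theorem 2 of \cite{S}. In the same way (\ref{bos}) implies
Theorem 3 of \cite{S}, with the constant $C_3=96$.

In \cite{S} these two results rest on the energy bounds of Lieb, Solovej
and Yngvason \cite{LSYa,LSYb}, including their theorem on confinement to
the lowest Landau band, and on the strong field expansion for hydrogen of
Avron, Herbst and Simon \cite{AHS}. We use none of these. Our inputs are
the Landau levels and the Pauli principle, together with the diamagnetic
inequality and the zero field hydrogen energy for the first entry in
(\ref{bos}).

Nam \cite{N} lowered the leading term $2Z$ to $1.22Z$ by a longer argument.
His magnetic result also relies on \cite{LSYb} and contains the squared
logarithm. To our knowledge the first power in (\ref{ferm}) and (\ref{bos})
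is new. We do not decide whether $N_c$ has a bound linear in $Z$ and
independent of $B$, a question raised in \cite{BD}.

Theorem \ref{thm1} is proved in Section \ref{sp}. Section \ref{sg} records
some variants, which are not needed later, and Section \ref{sh} contains
the proofs of Theorems \ref{fermi} and \ref{bose}.

\section{Proof of Theorem \ref{thm1}}\label{sp}

Let $\Psi$ be a normalized ground state, let $D$ denote $D_\A$ acting on
the first particle, and put
\[
m=\int\frac{|\Psi|^2}{|\x_1|},\qquad t=\int|D\Psi|^2 ,
\]
where $|\cdot|$ includes the sum over spins. We show that
\begin{equation}\label{key}
N<2Z+1+\min\bigl\{m/2,\;2\sqrt t\,\bigr\}.
\end{equation}
This gives (\ref{main}), because $\Psi$ is a trial state for the charge
$kZ$, so that $E(N,kZ,\B)\le E(N,Z,\B)-(k-1)NZm$.

For $N=1$ there is nothing to prove. Let $N\ge2$ and
$\varphi=\min\{|\x_1|,R\}$. Test the eigenvalue equation with $\varphi\Psi$
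and take the real part. (The test function need not have any symmetry,
since $\HN$ commutes with permutations.) For fixed position and spin of the
first particle, the terms not involving it make up
$H_{N-1,Z,\A}-E(N,Z,\B)\ge0$, and we drop them. Using $\varphi\le|\x_1|$
and $D(\varphi\Psi)=\varphi D\Psi-i(\sig_1\cdot\nabla\varphi)\Psi$, we are
left with
\begin{align}
(N-1)\int\frac{\varphi\,|\Psi|^2}{|\x_1-\x_2|}
&\le Z-\operatorname{Re}\langle D(\varphi\Psi)|D\Psi\rangle\notag\\
&\le Z+\int_{|\x_1|<R}\Bigl(|\Psi|\,|D\Psi|-|\x_1|\,|D\Psi|^2\Bigr).
\label{point}
\end{align}
The last integrand is at most $|\Psi|^2/(4|\x_1|)$, and also at most
$|\Psi|\,|D\Psi|$. Hence the right side is at most
$Z+\min\{m/4,\sqrt t\}$, for every $R$. As $R\to\infty$ the left side
increases to
\[
(N-1)\int\frac{|\x_1|\,|\Psi|^2}{|\x_1-\x_2|}
=\frac{N-1}2\int\frac{|\x_1|+|\x_2|}{|\x_1-\x_2|}\,|\Psi|^2>\frac{N-1}2 ,
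\]
by the symmetry of $|\Psi|^2$ and the triangle inequality, which is strict
almost everywhere. This is (\ref{key}). \qed

\section{Generalizations of Theorem \ref{thm1}}\label{sg}

The following extensions, pointed out in \cite{S}, can be read off from the
proof above. The assumptions on the energies are kept.
\begin{itemize}
\item For distinguishable particles, let each particle in turn play the
role of the first, and average the resulting inequalities. Then
(\ref{key}) holds with $m$ and $t$ averaged over the particles, and
(\ref{main}) is unchanged.
\item Replace $1/|\x|$ throughout by $1/w(\x)$, where $w$ is even, positive
almost everywhere, Lipschitz with constant $\kappa$, and satisfies
$w(\x-\y)\le w(\x)+w(\y)$. The weight $\varphi=\min\{w(\x_1),R\}$ gives
$N\le2Z+1+\min\{\kappa^2m/2,\,2\kappa\sqrt t\}$, now with
$m=\int|\Psi|^2/w(\x_1)$.
\end{itemize}

\section{Application to homogeneous fields}\label{sh}

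Let $\B=(0,0,B)$ and $\A=\frac12\B\times\x$, and write $\x=(\x_\perp,z)$.
Then $H_\A=H_\perp-\partial_z^2$. For $B>0$, the operator $H_\perp$ has the
Landau levels $0,2B,4B,\dots$, with $B/2\pi$ states per unit area in the
lowest level and $B/\pi$ in each of the others, spin included.

Since $H_\A$ has spectrum $[0,\infty)$ and commutes with translations in
$z$, a particle can be added far along the axis at arbitrarily small cost.
So the energy does not increase with $N$, and it is not positive. Let
$\Psi$, $m$ and $t$ be as in Section \ref{sp}. The repulsion is positive,
so $N(t-Zm)\le E(N,Z,\B)\le0$, that is,
\begin{equation}\label{tm}
t\le Zm .
\end{equation}
In view of (\ref{key}), it remains to bound $m$.

Write the one-particle density matrix of $\Psi$, normalized to trace one,
as $\sum_j\lambda_j|u_j\rangle\langle u_j|$ with orthonormal $u_j$, and let
$\rho=\sum_j\lambda_j|u_j|^2$. The statistics enter only through the bound
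\[
\lambda_j\le1/n,\qquad n=N\ \text{for fermions},\quad n=1\ \text{for bosons},
\]
which for fermions is the Pauli principle \cite[Ch.~3]{LS}.

Up to constants, the first lemma is the magnetic Lieb--Thirring inequality
of \cite{LSYb}. We prove it by Rumin's spectral splitting \cite{R}, which
Frank and Olofsson \cite{FO} applied earlier to Landau Hamiltonians.

\begin{lem}[Kinetic energy]\label{lt}
For every measurable $W\ge0$ on $\R^3$,
\[
\int W\rho\le2t+\frac1{\pi^2n}\int
\Bigl(\frac23\,BW^{3/2}+\frac25\,W^{5/2}\Bigr).
\]
\end{lem}

\begin{proof}
Let $P_\mu$ be the spectral projection of $H_\A$ for $[0,\mu]$. The Landau
levels up to $\mu$ carry at most $(B+\mu)/2\pi$ states per unit area, and
the momenta with $p_z^2\le\mu$ carry $\sqrt\mu/\pi$ states per unit length.
Bessel's inequality therefore gives
\[
\sum_j|P_\mu u_j(\x)|^2\le\operatorname{tr}_{\C^2}P_\mu(\x,\x)
\le\frac{(B+\mu)\sqrt\mu}{2\pi^2}.
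\]
This is also true for $B=0$, where the trace equals $\mu^{3/2}/3\pi^2$.
Splitting $u_j=(1-P_\mu)u_j+P_\mu u_j$, we get
\[
\rho(\x)\le2\sum_j\lambda_j|(1-P_\mu)u_j(\x)|^2
+\frac{(B+\mu)\sqrt\mu}{\pi^2n}.
\]
Integrate over $\{(\x,\mu):0<\mu<W(\x)\}$. The first term on the right
contributes at most $2t$, because
$\int_0^\infty\|(1-P_\mu)u\|^2\,d\mu=\|D_\A u\|^2$.
\end{proof}

We apply this in a ball around the nucleus. Outside the ball we use either
the maximum of $1/|\x|$ or, as is usual for strong fields, the kinetic
energy along the field.

\begin{lem}[Nuclear attraction]\label{att}
Let $b=B/(nZ^2)$ and $L=1+\ln(1+b)$. Then
\[
{\rm(a)}\quad m\le Z\bigl(19\,n^{-2/3}+5\,b^{2/5}\bigr),\qquad\qquad
{\rm(b)}\quad m\le64ZL^2 .
\]
\end{lem}

\begin{proof}
For $s>0$ let $m_s=\int_{|\x|>1/(Zs)}\rho/|\x|$. Take $W=4Z/|\x|$ for
$|\x|\le1/(Zs)$, and $W=0$ elsewhere. Lemma \ref{lt} and (\ref{tm}) give
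\[
4Z(m-m_s)\le2Zm+\frac1n\Bigl(\frac{128}{9\pi}\,Bs^{-3/2}
+\frac{512}{5\pi}\,Z^2s^{-1/2}\Bigr),
\]
and hence
\begin{equation}\label{split}
m\le2m_s+Z\bigl(3\,b\,s^{-3/2}+17\,n^{-1}s^{-1/2}\bigr).
\end{equation}
For (a), use $m_s\le Zs$ and choose $s=n^{-2/3}+b^{2/5}$.

For (b), choose $s=1+b$, so that the last term in (\ref{split}) is at most
$20Z$. Since $H_\A\ge-\partial_z^2$, the density
$\bar\rho(z)=\int\rho(\x_\perp,z)\,d\x_\perp$ along the axis satisfies
\[
\bar\rho(z)\le\frac12\int_\R|\bar\rho\,'|
\le\|\Psi\|\,\|\partial_{z_1}\Psi\|\le\sqrt t\le\sqrt{Zm}.
\]
The region $|\x|>1/Z$ contributes at most $Z$ to $m_s$, so
\[
m_s\le Z+\sqrt{Zm}\int_{-1/Z}^{1/Z}\min\{Zs,|z|^{-1}\}\,dz
=Z+2L\sqrt{Zm}.
\]
Thus $m\le22Z+4L\sqrt{Zm}$. As $L\ge1$, this forces
$\sqrt{m/Z}\le8L$.
\end{proof}

Inserting (a) into the first entry of the minimum in (\ref{key}), and
(\ref{tm}) and (b) into the second, we obtain
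\begin{equation}\label{both}
N<2Z+1+Z\min\Bigl\{\frac{19}2\,n^{-2/3}+\frac52\,b^{2/5},\;
16\bigl(1+\ln(1+b)\bigr)\Bigr\}
\end{equation}
for every $N$ at which a ground state exists. It is the square root in
(\ref{key}) that saves a logarithm.

\subsection{The fermionic case}

In proving (\ref{ferm}) we may assume $N\ge2Z$. Then $n=N\ge2Z$ and
$b\le B/(2Z^3)$. Since $\frac{19}2\cdot2^{-2/3}<6$ and
$\frac52\cdot2^{-2/5}<2$, Theorem \ref{fermi} follows from (\ref{both}).
\qed

\subsection{The bosonic case}

Here $n=1$ and $b=B/Z^2$, so (\ref{both}) gives the second entry in
(\ref{bos}). For the first, write $H_\A=(-i\nabla+\A)^2+B\sigma_z$. The
diamagnetic inequality $|(-i\nabla+\A)u|\ge|\nabla|u||$ and the hydrogen
bound $-\Delta-2Z/|\x|\ge-Z^2$ show that $H_\A\ge2Z/|\x|-Z^2-B$. With
(\ref{tm}) this yields
\[
2Zm\le t+Z^2+B\le Zm+Z^2+B .
\]
Hence $m\le Z(1+B/Z^2)$, and (\ref{key}) completes the proof of
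Theorem \ref{bose}. \qed

\end{document}
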